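\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ban}{\mathcal B}
\begin{document}

\begin{center}
{\LARGE Lema\^itre--Tolman--Bondi Universes in $f(T)$ Theory:\\[2mm]
Global Existence, Stability and Rigidity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct inhomogeneous dust universes with a varying torsion scalar in $f(T)$ gravity, without choosing a form for $f$. The comoving non-diagonal tetrad cannot describe them: for nonlinear $f$, its only expanding dust solution with a regular centre is the flat Friedmann universe. With a radial boost of the tetrad, the field equations reduce to an ordinary differential equation in a Banach space. Its solutions are asymptotically Friedmann and contain two free functions, as in General Relativity. For models with a de Sitter future, we prove that the Friedmann universe is nonlinearly stable under decaying $O(3)$-symmetric perturbations, and we obtain future complete universes with arbitrarily large final density contrast. We also prove that Newtonian spherical collapse with coupling $G/f_T$ is a limit of exact solutions, and that none of the inhomogeneous future complete solutions keeps an exactly Friedmann exterior.
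\end{abstract}
PACS numbers: 04.50.Kd, 04.20.Ex, 98.80.Jk

\tableofcontents

\section{Introduction}

General Relativity (GR) can be written in terms of a flat connection with torsion, the Lagrangian being the torsion scalar $T$. Replacing $T$ by a function $f(T)$ gives a theory with second order equations and accelerating cosmologies \cite{BF}. Local Lorentz invariance is lost, so the orientation of the tetrad becomes one of the unknowns. When $T$ is constant the equations are those of GR with a cosmological constant, and solutions of this kind have been found by boosting or rotating the tetrad \cite{FF,TB}. The effects specific to the theory require a varying $T$.

The basic inhomogeneous cosmologies of GR are the Lema\^itre--Tolman--Bondi (LTB) dust models. Rodrigues, Daouda, Houndjo, Myrzakulov and Sharif \cite{R} took up their study in $f(T)$ theory with a comoving non-diagonal tetrad, but their dust examples have $f=T$. N\'ajera et al.\ \cite{Naj} used the same tetrad in $f(T,B)$ gravity. They impose the GR evolution law and a constant $f_T+f_B$, which in $f(T)$ theory means a constant $f_T$. The general spherical tetrad is known \cite{Hoh,Col}. Coley, Landry, van den Hoogen and McNutt \cite{Col} wrote its field equations and studied three cases in which a fourth symmetry reduces them to ordinary differential equations.

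Structure formation has therefore been treated by approximation. Linear theory requires a boost perturbation of the tetrad and gives the coupling $G/f_T$ on small scales \cite{ZH,GK}. This coupling is then used in nonlinear collapse models and simulations \cite{Mal,Hua}. The stability of the Friedmann universe has been studied perturbatively \cite{FS}. These steps need justification, because the background is strongly coupled \cite{HHK} and the evolution can fail to be unique \cite{Ong}.

In this paper we treat the nonlinear equations. We show that the tetrad of \cite{R} admits no regular inhomogeneous expanding dust universe. With a boosted tetrad we construct such universes, with two free functions, and control them for all future time. To our knowledge these are the first global existence and nonlinear stability results for inhomogeneous cosmologies with varying $f_T$. In GR, stability of dust with a positive cosmological constant is known without any symmetry \cite{HS,Fr}. We borrow from Friedrich \cite{Fr} the idea of making future infinity a regular hypersurface, and from Misner and Sharp \cite{MS} the variables of spherical dynamics.

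Sec.~\ref{s2} recalls the field equations. In Sec.~\ref{s3} we find two mass integrals and reduce the equations. Sec.~\ref{s4} treats the comoving tetrad. The new solutions are constructed in Sec.~\ref{s5}, and Sec.~\ref{s6} contains the conclusion.

\section{The field equations of $f(T)$ theory}\label{s2}

We use the conventions of \cite{R}, with signature $(+,-,-,-)$ and $G=1$. The torsion $T^a{}_{bc}$ is given by the exterior derivatives of the tetrad one-forms, and
\begin{equation}\label{S}
S_a{}^{bc}=\tfrac14\left(T_a{}^{bc}-T^{bc}{}_a+T^{cb}{}_a\right)
+\tfrac12\left(\delta^b_aT^{dc}{}_d-\delta^c_aT^{db}{}_d\right),\qquad
T=T^a{}_{bc}S_a{}^{bc}.
\end{equation}
Define
\begin{equation}
F=f_T,\qquad V=TF-f,\qquad m=\tfrac1{12}(f-2TF),
\end{equation}
so that $dV=T\,dF$ and $V=-TF-12m$. In terms of the Einstein tensor the field equations are
\begin{equation}\label{FE}
F\,G^a{}_b+2S_b{}^{ac}\,\partial_cF-\tfrac12V\delta^a_b=8\pi\,\mathcal T^a{}_b .
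\end{equation}
We assume that $f$ is smooth and $F>0$ on the range of $T$ considered. We call $f$ \emph{nonlinear} if it is affine on no interval.

We shall need the Bianchi identity \cite{GG}: if the left side of (\ref{FE}) is symmetric for a given tetrad, its Levi-Civita divergence vanishes. Indeed, the first variation of the action at that tetrad depends only on the variation of the metric, and the usual argument from diffeomorphism invariance applies.

The flat Friedmann universe with dust has scale factor $a(\tau)$, Hubble rate $H$ and density $\bar\rho$, with
\begin{equation}\label{bg}
T=-6H^2,\qquad m=\tfrac{4\pi}3\bar\rho=m_0a^{-3},\qquad (FH)_\tau=-3m .
\end{equation}

\section{The geometry of a spherical dust universe}\label{s3}

\subsection{A boosted set of tetrads}

Dust moves on geodesics, so in comoving coordinates
\begin{equation}
dS^2=dt^2-B^2(t,r)\,dr^2-A^2(t,r)\,d\Omega^2 .
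\end{equation}
Let $n^i$ be the unit radial vector of $\mathbb R^3$. We take
\begin{equation}\label{tet}
\begin{gathered}
e^0=\theta^0,\qquad e^i=n^i\theta^1+A\,dn^i,\\
\theta^0=\cosh\alpha\,dt+\sinh\alpha\,B\,dr,\qquad
\theta^1=\sinh\alpha\,dt+\cosh\alpha\,B\,dr ,
\end{gathered}
\end{equation}
with a rapidity $\alpha(t,r)$. This is the spherical tetrad of \cite{Hoh,Col} that is also invariant under reflections, and we call it $O(3)$-symmetric. For $\alpha=0$ it is the non-diagonal tetrad of \cite{R}.

A dot denotes $\partial_t$, and $D=B^{-1}\partial_r$ at fixed $t$. Put
\begin{equation}
\begin{gathered}
U=\dot A,\qquad \Gamma=DA,\qquad K=\dot B/B,\\
p=U-\sinh\alpha,\qquad q=\Gamma-\cosh\alpha,\qquad
\omega=p\Gamma-qU=p\cosh\alpha-q\sinh\alpha .
\end{gathered}
\end{equation}
Then $\dot\Gamma=DU-K\Gamma$ identically. The centre $r=0$ is \emph{regular} if $A/r>0$, $B>0$ and $\alpha/r$ are even, sufficiently differentiable functions of $r$, and $\Gamma=1$ at $r=0$.

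Differentiating (\ref{tet}) gives $de^0=v\wedge\theta^0$ and $de^i=n^i\,v\wedge\theta^1+w\wedge dn^i$, where
\[
v=(K-D\alpha)\,dt-\dot\alpha\,B\,dr,\qquad w=dA-\theta^1=p\,dt+qB\,dr .
\]
With $a,b,c$ in the $(t,r)$ plane and $I,J$ on the sphere, the non-zero components of (\ref{S}) are
\[
S_b{}^{ac}=\frac{\delta^a_bw^c-\delta^c_bw^a}{A},\qquad
S_I{}^{Ja}=-S_I{}^{aJ}=\frac12\delta^J_I\left(v^a+\frac{w^a}{A}\right),
\]
and the torsion scalar is
\begin{equation}\label{T}
T=-\frac{2(p^2-q^2)}{A^2}-\frac4A\left[p(K-D\alpha)+q\dot\alpha\right].
\end{equation}
In the same plane,
\[
G^a{}_b=-\frac2A\nabla^a\nabla_bA+\delta^a_b\left[\frac2A\nabla^c\nabla_cA+\frac{1+U^2-\Gamma^2}{A^2}\right],
\]
and the Hessian of $A$ has components $\dot U$, $\dot\Gamma$ and $D\Gamma-KU$ in the frame $(\partial_t,D)$. For dust of density $\rho$, these four components of (\ref{FE}) become
\begin{align}
F\dot U+p\dot F&=-h,\label{E1}\\
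F\dot\Gamma+q\dot F&=0,\label{E2}\\
F(DU-K\Gamma)+p\,DF&=0,\label{E3}\\
F(D\Gamma-KU)+q\,DF&=h-4\pi A\rho,\label{E4}
\end{align}
where $h=F(1+U^2-\Gamma^2)/(2A)-VA/4$.

The angular equation follows from these. If they hold, the left side of (\ref{FE}) has the form $8\pi\,\mathrm{diag}(\rho,0,-p_t,-p_t)$, and the radial Bianchi identity gives $\Gamma p_t=0$. Hence $p_t=0$ where $\Gamma\ne0$. The time component of the identity then says that the rest mass $M$, defined by $dM=4\pi\rho A^2B\,dr$ and $M(0)=0$, depends only on $r$.

For $f=T$, Eqs.~(\ref{E1})--(\ref{E4}) are Einstein's equations for every $\alpha$, as they must be. The non-diagonal equations printed in \cite{R} do not have this limit. The mass excess and the change of Hawking temperature deduced there for $f=T$ therefore do not occur.

\subsection{Two mass integrals}

Where $p\neq0$, let $X=D-(q/p)\,\partial_t$. Given (\ref{E2}), Eq.~(\ref{E3}) is equivalent to $XF=0$. For nonlinear $f$ this means $XT=0$.

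We need the next identities in both directions. We therefore evaluate $F,V,m,h$ on some function $\bar T$ with $X\bar T=0$, without yet assuming that $\bar T$ equals the torsion scalar (\ref{T}). Define
\begin{equation}\label{munu}
\mu=\frac{FA}2\left(1+U^2-\Gamma^2\right)-\frac{VA^3}{12},\qquad
\nu=\frac{FA}2\left(p^2-q^2+\frac{\bar TA^2}6\right).
\end{equation}
The first is a generalized Misner--Sharp mass. It satisfies $\partial\mu/\partial A=Ah$ and $h=\mu/A^2-VA/6$. Since $1+U^2-\Gamma^2+p^2-q^2=2(Up-\Gamma q)$ and $\dot V=\bar T\dot F$, we have identically
\begin{equation}\label{id}
F\dot\mu+\dot F\nu=FA\left[U(F\dot U+p\dot F+h)-\Gamma(F\dot\Gamma+q\dot F)\right].
\end{equation}

Now suppose that (\ref{E1})--(\ref{E4}) hold. Then
\[
XA=\frac\omega p,\qquad F\,XU=FK\Gamma+\frac qp\,h,\qquad F\,X\Gamma=FKU+h-4\pi A\rho ,
\]
and consequently $F(p\,Xp-q\,Xq)=F\omega(K-X\alpha)+4\pi A\rho q$. The bracket in (\ref{T}) equals $p(K-X\alpha)$. Applying $X$ to (\ref{munu}) thus gives
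\begin{equation}\label{Xmu}
X\mu=4\pi A^2\rho\,\Gamma,\qquad
X\nu=4\pi A^2\rho\,q+\frac{F\omega A^2}{4p}\,(\bar T-T).
\end{equation}

\subsection{The reduced equations}

Consider a solution with nonlinear $f$, a regular centre and $p/A$ nowhere zero. The integral curves of $X$ obey $dt/dr=-qB/p$, which is regular at $r=0$. Label the curves issuing from the centre by $\tau$, with $N=t_\tau>0$. From now on, subscripts $\tau$ and $r$ denote derivatives in the coordinates $(\tau,r)$, and integrals are taken at fixed $\tau$. In these coordinates $\partial_r=BX$ and $T=\bar T(\tau)$. Eqs.~(\ref{E1}), (\ref{E2}) and (\ref{Xmu}) give
\begin{gather}
A_\tau=NU,\qquad
FU_\tau+pF_\tau=-N\left(\frac1{A^2}\int_0^r\Gamma\,dM-\frac{VA}6\right),\qquad
F\Gamma_\tau+qF_\tau=0,\label{R1}\\
\nu=\int_0^rq\,dM,\qquad \omega\,t_r=-qA_r,\label{R2}\\
\mu=\int_0^r\Gamma\,dM .\label{R3}
\end{gather}

Conversely, prescribe $\bar T(\tau)$ and $M(r)$. Let $A,U,\Gamma,\alpha,t$ solve (\ref{R1}) and (\ref{R2}), with $A,A_r,N,p,\omega,\Gamma$ positive for $r>0$, and set $B=pA_r/\omega$. Then $\partial_t=N^{-1}\partial_\tau$ and $\partial_r=BX$. It follows that $\dot A=U$ and $DA=(\omega+qU)/p=\Gamma$, so $U$ and $\Gamma$ have their geometric meaning. Eqs.~(\ref{E2}) and (\ref{E3}) hold.

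Let $\mathcal C=\mu-\int_0^r\Gamma\,dM$. By (\ref{R1}) and (\ref{R2}),
\[
F\dot U+p\dot F+h=\frac{\mathcal C}{A^2},\qquad F\,\partial_\tau\!\int_0^r\Gamma\,dM=-F_\tau\nu .
\]
Identity (\ref{id}) now reads $\mathcal C_\tau=\mathcal CA_\tau/A$, that is,
\begin{equation}\label{prop}
\partial_\tau(\mathcal C/A)=0 .
\end{equation}
So if (\ref{R3}) holds on one slice, it holds on all of them, and (\ref{E1}) follows. Define $\rho$ by (\ref{E4}). The first of (\ref{Xmu}), compared with (\ref{R3}), gives $4\pi\rho A^2B=M_r$. The second, compared with (\ref{R2}), gives $T=\bar T$. We have proved the following.

\begin{result}\label{r1}
Under the positivity conditions above, a solution of (\ref{R1}) and (\ref{R2}) that satisfies (\ref{R3}) on one slice solves all the field equations for dust, with torsion scalar $\bar T(\tau)$. For nonlinear $f$, every solution with a regular centre and $p/A\neq0$ satisfies (\ref{R1})--(\ref{R3}) on the slices issuing from the centre.
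\end{result}

\section{The comoving set of non-diagonal tetrads}\label{s4}

We now determine the dust solutions with $\alpha=0$. Let $f$ be nonlinear, and consider a smooth solution on $t_1<t<t_2$, $0\le r<r_1$, with a regular centre, $\rho>0$ and $\dot A/A$ nowhere zero.

Here $p=\omega=U$ and $B=A_r$. Eq.~(\ref{E2}) integrates to $F(\Gamma-1)=c(r)$. Put $C(r)=\int_0^rc\,dM$ and $Q(\tau)=-F^2T/6$. The difference of the two mass integrals, the integral for $\nu$, and (\ref{T}) give in turn
\begin{equation}\label{c1}
mA^3-cA=M,\qquad AF^2U^2=QA^3+Ac^2+2C,\qquad A^2F^2UK=QA^3-C .
\end{equation}
Use $M$ as the radial coordinate for $r>0$. Differentiating the first relation at fixed $\tau$ gives $(3M+2cA)B=A(1+c_MA)$. Along a shell, where $3M+2cA\neq0$, we therefore have
\[
\frac{AK}U-1=\frac{A(3Mc_M-2c)}{(1+c_MA)(3M+2cA)} .
\]
By the last two relations in (\ref{c1}), the left side also equals $-(Ac^2+3C)/(QA^3+Ac^2+2C)$. In terms of $\sigma=1/A$ we obtain
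\begin{equation}\label{c2}
\begin{aligned}
m&=M\sigma^3+c\sigma^2,\\
(2c-3Mc_M)\,(Q+c^2\sigma^2+2C\sigma^3)&=\sigma(\sigma+c_M)(3M\sigma+2c)(3C\sigma+c^2).
\end{aligned}
\end{equation}
On each shell $\sigma$ runs through an interval, because $U\neq0$. The possible exceptional value of $\sigma$ is covered by continuity.

Suppose that $C\neq0$ on an interval of shells. The right side of the second equation is then a polynomial of degree four, so $2c-3Mc_M\neq0$. Each of these shells thus parametrizes an irreducible plane curve by polynomials $m(\sigma)$ and $Q(\sigma)$ of degrees exactly $3$ and $4$. All these curves contain the infinite set $\{(m(\tau),Q(\tau))\}$, so they coincide.

Each parametrization is birational, since the degree $[\mathbb C(\sigma):\mathbb C(m,Q)]$ divides both $3$ and $4$. Two of them therefore differ by a M\"obius transformation of $\sigma$. This transformation fixes $\infty$, the only pole of $m$, so it is affine. Hence the cubics $M\sigma^3+c\sigma^2$ of different shells have the same critical values, which are $0$ and $4c^3/(27M^2)$. It follows that $c$ is a constant multiple of $M^{2/3}$. But then $2c-3Mc_M=0$, a contradiction.

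Thus $C=0$, and so $c=0$, on every shell reached by an open family of slices from the centre. Let $[0,r_*]$ be the largest interval on which $c=0$. There the slices are $t=\mathrm{const}$. If $r_*<r_1$, an open family of them extends beyond $r_*$, which contradicts maximality. So $c=0$ everywhere. Then $\Gamma=1$, $m=m(t)$ and $A=(M/m)^{1/3}$.

\begin{result}\label{r2}
For every nonlinear $f$, a dust solution with the comoving tetrad $\alpha=0$, a regular centre, $\rho>0$ and $\dot A/A\neq0$ is a flat Friedmann universe.
\end{result}

\section{New solutions}\label{s5}

\subsection{The evolution equation}\label{s51}

We restore the boost. Fix an expanding background (\ref{bg}) with $m_0>0$, and use $z=1/a$ as time, so that $\partial_\tau=-Hz\,\partial_z$. We assume only that $H$ and $F$ are smooth and positive on an interval $\mathcal J=[z_1,z_0]$ with $z_1\ge0$.

If $z_1=0$ we say that the background has a \emph{de Sitter future}. By the implicit function theorem applied to $m(T)=m_0z^3$, such a background exists whenever $m$ has a simple zero $T_\infty<0$ with $F(T_\infty)>0$. An example is the power law $f=T-\beta(-T)^n$ of \cite{BF}, with $\beta>0$ and $n<1/2$. For it $(-T_\infty)^{1-n}=\beta(1-2n)$ and $F(T_\infty)=(1-n)/(1-2n)$.

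Take $\bar T=-6H^2$ and fix the radial coordinate by $M=m_0r^3$. Write $r^2=\lambda y$, where the constant $\sqrt\lambda$ sets the comoving size of the inhomogeneity. We introduce unknown functions of $(z,y)$ by
\begin{equation}\label{var}
A=\frac{re^\xi}z,\quad U=HA+zru,\quad \Gamma=1+r^2k,\quad \sinh\alpha=zrb,\quad t=\tau+\delta .
\end{equation}
Then $q=r^2\kappa$, $p=rP/z$ and $\omega=rW/z$, where
\[
\gamma=\sqrt{1+z^2r^2b^2},\quad \kappa=k-\frac{z^2b^2}{1+\gamma},\quad
P=He^\xi+z^2(u-b),\quad W=\gamma P-z^2r^2\kappa b .
\]
Denote the mass average by
\[
\av g=\frac1M\int_0^rg\,dM=\frac32\,y^{-3/2}\int_0^yg(y')\sqrt{y'}\,dy'=3\int_0^1g(l^2y)\,l^2\,dl .
\]
With the boundary condition $\delta\to0$ as $r\to\infty$, Eqs.~(\ref{R2}) become
\begin{gather}
2He^\xi(u-b)+z^2(u-b)^2-r^2\kappa^2-\frac{2m_0z}Fe^{-\xi}\av{r^2\kappa}=0,\label{b}\\
\delta=\frac\lambda2\int_y^\infty\frac{\kappa\,e^\xi(1+2y\xi_y)}W\,dy .\label{delta}
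\end{gather}
To transform (\ref{R1}), let $\eta=U-HA$. Using (\ref{bg}), its second equation is
\[
F(\eta_\tau+H\eta)=-F_\tau(p-HA)-(N-1)(FH\eta+3mA)-N\,\frac{M\av\Gamma-mA^3}{A^2}.
\]
With $\zeta=\delta_z$, so that $N=1-Hz\zeta$, the system (\ref{R1}) reads
\begin{equation}\label{ev}
\begin{aligned}
\xi_z&=H\zeta-\frac{Nz}H\,ue^{-\xi},\\
u_z&=-\left(Hu+\frac{3m_0z}Fe^\xi\right)\zeta-\frac{F_z}F(u-b)
+\frac{Nm_0}{FH}\left(e^{-2\xi}\av\Gamma-e^\xi\right),\\
k_z&=-\frac{F_z}F\,\kappa .
\end{aligned}
\end{equation}
Finally, the constraint (\ref{R3}) is
\begin{equation}\label{con}
2He^\xi u+z^2u^2-2k-r^2k^2+\frac{2m_0z}F\left(e^{2\xi}-e^{-\xi}\av\Gamma\right)=0 .
\end{equation}
Its left side is $2\mathcal C/(FAr^2)$. By (\ref{prop}) and continuity it may be imposed at any one value of $z$, including $z=0$.

No negative power of $z$ or $\lambda$ appears in (\ref{b})--(\ref{con}). After extending $H$ and $F$ smoothly, we can therefore treat $z=0$ and $\lambda=0$ as interior values.

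\paragraph{Function spaces.}
Fix an integer $s\ge4$. Let $\Ban_n$ be the Banach space of functions $g\in C^s[0,\infty)$ with
\[
\|g\|_n=\sum_{j=0}^s\ \sup_{y\geq0}\,(1+y)^{j+n/2}\,|g^{(j)}(y)|<\infty .
\]
Its elements decay as $r^{-n}$. We use three facts.
\begin{enumerate}
\item Multiplication is bounded from $\Ban_n\times\Ban_{n'}$ to $\Ban_{n+n'}$, and multiplication by $y$ from $\Ban_{n+2}$ to $\Ban_n$. In particular $\Ban_0$ is a Banach algebra. The map $\xi\mapsto e^\xi-1$ is smooth on $\Ban_3$, and inverses and square roots are smooth on elements of $\Ban_0$ with positive infimum.
\item The average is bounded from $\Ban_4$ to $\Ban_3$. For $y\le1$ use its last expression. For $y\ge1$ use the middle one: the integral is bounded, and its $j$-th derivative is $O(y^{-j-1/2})$ for $j\geq1$.
\item Differentiation raises $n$ by two and loses one derivative. For $n>2$, the integral $\int_y^\infty$ lowers $n$ by two and gains one derivative.
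\end{enumerate}
Let $Y=(\xi,u,k)\in\Ban_3\times\Ban_3\times\Ban_6$ and $b,\zeta\in\Ban_3$. Then $\kappa\in\Ban_6$. The left sides of (\ref{b}) and (\ref{con}) are smooth maps into $\Ban_3$, and the right side of (\ref{ev}) is a smooth map into the space of $Y$. If $\inf W>0$, then (\ref{delta}) is a smooth map into $\Ban_4\subset\Ban_3$, because the integral restores the derivative lost in $\xi_y$.

\paragraph{Elimination of $b$ and $\zeta$.}
We call a solution $(z,\lambda,Y,b)$ of (\ref{b}) a \emph{regular state} if it meets the conditions (a)--(c) below.
\begin{itemize}
\item[(a)] The functions $\Gamma$, $1+2y\xi_y$, $P$, $W$ and $P^2-z^2r^2\kappa^2$ have positive infima.
\item[(b)] The derivative of (\ref{b}) with respect to $b$ is invertible on $\Ban_3$.
\end{itemize}
Near such a point the implicit function theorem makes $b$, and hence $\delta$, smooth functions of $(z,\lambda,Y)$. The system (\ref{ev}) is affine in $\zeta$, say $Y_z=\mathcal P+\mathcal Q\zeta$. By the chain rule, the condition $\zeta=d\delta/dz$ is equivalent to
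\begin{equation}\label{L}
L\zeta=\partial_z\delta+(d_Y\delta)\mathcal P,\qquad L=1-(d_Y\delta)\mathcal Q .
\end{equation}
\begin{itemize}
\item[(c)] The operator $L$ is invertible on $\Ban_3$, and the resulting $N=1-Hz\zeta$ has positive infimum.
\end{itemize}
These conditions are open. The regular states thus form a Banach manifold with local coordinates $(z,\lambda,Y)$, on which (\ref{ev}) and (\ref{L}) define a smooth ordinary differential equation. By Picard's theorem it has a unique smooth flow with open domain. In particular, if one solution exists on a compact interval of $z$, so do all solutions with nearby data and nearby $\lambda$.

\paragraph{The space-time.}
For $z>0$ and $\lambda>0$, a solution obeying (\ref{con}) meets the hypotheses of Result~\ref{r1}, with
\begin{equation}\label{rho}
B=\frac{e^\xi}z\,(1+2y\xi_y)\,\frac PW,\qquad
\frac\rho{\bar\rho}=\frac{e^{-3\xi}}{1+2y\xi_y}\,\frac WP>0 .
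\end{equation}
The slices are spacelike, since $p>|q|$ by (a). To check the centre, use $x^i=rn^i$. The tetrad is
\[
e^0=\gamma\,dt+zbB\,r\,dr,\qquad
e^i=zb\,x^idt+\frac{e^\xi}z\left[dx^i+\frac{2\gamma P\xi_y/\lambda+z^2\kappa b}W\,x^i\,r\,dr\right],
\]
with $dt=N\,d\tau+\delta_y\,dy$ and $r\,dr=x^jdx^j$. It is non-degenerate and of class $C^{s-1}$ in $(\tau,x^i)$, so the field equations hold at $r=0$ by continuity.

Conversely, let $f$ be nonlinear. Take any solution of (\ref{FE}) of the form (\ref{tet}), (\ref{var}), with $T=-6H^2(z)$ and with $(Y,b,\delta)$ of class $C^1$ in $z$ with values in the above spaces. By Result~\ref{r1} it obeys the same ordinary differential equation near each regular state. Uniqueness below refers to this class and to nonlinear $f$.

\begin{result}\label{r3}
Every regular state with $z>0$ and $\lambda>0$ that satisfies (\ref{con}) determines, for an interval of $z$, a unique dust solution of $f(T)$ theory on all of $\mathbb R^3$. It has a regular centre and positive density, and it tends to the Friedmann universe at spatial infinity. Its torsion scalar is $T=-6H^2(z)$, which is strictly monotonic in time.
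\end{result}

The last assertion holds because $m(T)=m_0z^3$. In the next three subsections we exhibit three families of regular states.

\subsection{Stability of the dust-dominated universe}\label{s52}

Take $\lambda=1$. At $Y=0$, $b=0$, condition (a) is clear, and the derivative in (b) is multiplication by $-2H$. Since $\kappa=0$ there, $d_Y\delta$ acts only on the $k$ component. The operator $\mathcal Q$ has no $k$ component, so $L=1$. Also $\mathcal P=0$ and $\partial_z\delta=0$, whence $\zeta=0$ and $N=1$. The Friedmann universe is therefore a curve of regular states over the whole compact interval $\mathcal J$.

Given small $(\xi_0,k_0)$ at $z=z_0$, the implicit function theorem gives a unique small solution $u_0,b_0\in\Ban_3$ of (\ref{con}) and (\ref{b}). Since the flow is smooth with open domain, the corresponding solution exists on all of $\mathcal J$ and is bounded by a constant times the norm of the data. For a de Sitter future, $\mathcal J$ covers an infinite proper time.

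We next show that any solution that consists of regular states down to $z=0$ is future complete. By (\ref{rho}), $zB$ and $zA/r$ are bounded above and below, with bounded $z$ derivatives. Hence
\[
K=\frac HN\left[1-z\,\partial_z\ln(zB)\right],\qquad \frac UA=H+z^2ue^{-\xi}
\]
are bounded and tend to $H(0)>0$ uniformly in $r$. Along a future directed causal geodesic with affine parameter $\ell$, the energy $E=dt/d\ell$ obeys
\[
\frac{dE}{d\ell}=-K\left(B\frac{dr}{d\ell}\right)^2-\frac UA\left|A\frac{dn}{d\ell}\right|^2 ,
\]
and the two squares sum to at most $E^2$. So $dE/dt\le\mathrm{const}\cdot E$ at all times. Since $t-\tau$ is bounded, $dE/dt\le0$ for large $t$. Thus $E$ is bounded. On a finite range of $\ell$, the time $t$ is then bounded, and so is $r$, because $B|dr|\le dt$. Moreover $z$ decreases, the slices being spacelike. The geodesic and its tangent stay in a compact set, so the geodesic extends.

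\begin{result}\label{r4}
There is $\epsilon>0$ such that any two profiles with $\|\xi_0\|_3+\|k_0\|_6<\epsilon$, given at $z_0$, determine a unique dust universe near the Friedmann one on all of $\mathcal J$. It satisfies
\[
\sup_{z\in\mathcal J}\left(\|\xi\|_3+\|u\|_3+\|k\|_6+\|b\|_3+\|\delta\|_4\right)
\le\mathrm{const}\cdot\left(\|\xi_0\|_3+\|k_0\|_6\right).
\]
For a de Sitter future, the solution is future causally geodesically complete, and both expansion rates converge uniformly to $H(0)$.
\end{result}

The flow is smooth, so these solutions agree with their linearization up to an error quadratic in the data, uniformly on $\mathcal J$. Linearizing (\ref{delta})--(\ref{con}) and using $(FH)_z=3m_0z^2/H$ gives this leading term by quadratures:
\[
k=\frac{g(r)}F,\qquad \delta=\frac{\Phi(r)}{FH},\qquad
\partial_z\left(\frac\xi{FH}\right)=-\frac{z\,g}{F^2H^3}-\frac{m_0z^2\left(3\Phi+\av{r^2g}\right)}{F^3H^3},
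\]
where $g\in\Ban_6$ is arbitrary and $\Phi=\int_r^\infty g\,r\,dr$.

\subsection{Universes with large inhomogeneities}\label{s53}

Assume a de Sitter future and take $\lambda=1$. We now give data at $z=0$, with no smallness condition. Choose any $\xi_\infty\in\Ban_3$ and $k_\infty\in\Ban_6$ with
\begin{equation}\label{large}
1+2y\,\partial_y\xi_\infty>0,\qquad 1+yk_\infty>0 .
\end{equation}
At $z=0$ we have $\kappa=k$, $P=W=He^\xi$ and $N=1$. Eqs.~(\ref{con}) and (\ref{b}) have the unique solution
\[
u=\frac{e^{-\xi}}{2H}\,(2k+yk^2),\qquad b=\frac{e^{-\xi}}H\,k .
\]
Condition (a) follows from (\ref{large}), and the derivative in (b) is multiplication by $-2He^\xi$. Furthermore $\delta=(2H)^{-1}\int_y^\infty k(1+2y\xi_y)\,dy$, and the $\xi$ component of $\mathcal Q\zeta$ is $H\zeta$. Therefore
\[
L\zeta=\zeta-\int_y^\infty yk\,\zeta_y\,dy,\qquad (L\zeta)_y=\Gamma\zeta_y .
\]
This operator has the bounded inverse $g\mapsto-\int_y^\infty\Gamma^{-1}g_y\,dy$ on $\Ban_3$. The state is regular, and the flow continues it to some $z_*>0$.

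\begin{result}\label{r5}
For a de Sitter future, every pair $(\xi_\infty,k_\infty)$ satisfying (\ref{large}) is the limit of a unique dust universe on some interval $0<z\le z_*$ whose variables are $C^1$ up to $z=0$. It is future causally geodesically complete, and
\[
\frac\rho{\bar\rho}\longrightarrow\frac{e^{-3\xi_\infty}}{1+2y\,\partial_y\xi_\infty},\qquad
\Gamma\longrightarrow1+r^2k_\infty .
\]
Each of these universes is stable: all nearby states at $z_*$ that satisfy (\ref{con}) give future complete solutions that remain nearby.
\end{result}

Any smooth positive function $\Delta(y)$ equal to $1$ for large $y$ occurs as the final value of $\rho/\bar\rho$. It suffices to take $e^{3\xi_\infty}=\av{1/\Delta}$. Thus voids of any depth and overdensities of any height are included.

These universes differ from those of GR. If $f$ is nonlinear and $k_\infty\not\equiv0$, then $\dot\Gamma=-q\dot F/F$ does not vanish identically. Einstein's equations for comoving dust require $\dot\Gamma=0$, whatever the gravitational and cosmological constants.

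\subsection{Spherical collapse on small scales}\label{s54}

Let $z_1>0$, with no assumption on the far future. At $\lambda=0$ every factor $r^2$ vanishes. Eq.~(\ref{b}) is solved by $b=u$, and its derivative with respect to $b$ is $-2He^\xi$. We have $P=W=He^\xi$, $\Gamma=1$ and $\delta\equiv0$, so $L=1$ and $N=1$. Such a state is regular whenever $1+2y\xi_y>0$, that is, whenever shells do not cross.

For $R=A/r=ae^\xi$, the first two equations of (\ref{ev}) reduce to
\begin{equation}\label{newt}
R_{\tau\tau}=\frac{a_{\tau\tau}}a\,R-\frac1F\,\frac{m_0-mR^3}{R^2}.
\end{equation}
This is Newtonian spherical collapse in the $f(T)$ background, in which the excess mass attracts with the coupling $G/f_T$.

Take $Y_0\in\Ban_3\times\Ban_3\times\Ban_6$ satisfying (\ref{con}) at $z=z_0$, $\lambda=0$, and initially expanding, so that $He^{\xi_0}+z_0^2u_0>0$. For example, $\xi_0$ and $u_0$ may have compact support, with $k_0$ given by (\ref{con}). Suppose that the solution of (\ref{newt}) exists on $\mathcal J$ for every $y\geq0$, with $R>0$ and $1+2y\xi_y>0$.

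Then $(\xi,u)$ is obtained from $(\xi_0,u_0)$ pointwise, by a smooth planar flow that fixes the origin. Hence $\xi,u\in\Ban_3$, smoothly in $z$. The third equation of (\ref{ev}) is $(Fk)_z=F_zz^2u^2/2$, which keeps $k$ in $\Ban_6$. We thus have a curve of regular states over $\mathcal J$. For small $\lambda>0$ keep $\xi_0$ and $k_0$, and take for $u_0$ the expanding root of (\ref{con}), which is smooth in $\lambda$. Smooth dependence of the flow on $\lambda$ gives the following.

\begin{result}\label{r6}
For each such Newtonian solution and all sufficiently small $\lambda>0$, there is an exact dust solution of $f(T)$ theory on all of $\mathcal J$ whose $\xi$, $u$ and $\rho/\bar\rho$ differ from the Newtonian ones by $O(\lambda)$, uniformly in $z$ and $y$.
\end{result}

The Newtonian solution may turn around and reach any finite density contrast. The admissible range of $\lambda$ depends on that solution. For these spherical solutions, Result~\ref{r6} justifies the use of $G/f_T$ beyond linear order \cite{Mal,Hua}.

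\subsection{Absence of compensated structures}\label{s55}

In GR a spherical inhomogeneity can be surrounded for all time by an exact Friedmann region \cite{ES}. We show that this cannot happen here. Let $f$ be nonlinear, and take a solution with $\lambda>0$ that satisfies (\ref{con}) and consists of regular states down to $z=0$. Suppose that $\Gamma=1$ for $r>r_0$ at all late times. This is true in particular if the exterior metric is flat Friedmann with comoving dust.

Since $F_\tau\neq0$ on a dense set, the last of (\ref{R1}) gives $q=0$ in the exterior. Hence $\alpha=0$, $\delta=0$ and $N=1$ there. The difference of the two mass integrals gives, for $r>r_0$,
\[
mA^3=M+I(\tau),\qquad I=\int_0^{r_0}(\cosh\alpha-1)\,dM .
\]
Differentiating, we get $3mA^2(U-HA)=I_\tau$, and so
\[
\nu=\frac{FA}2\,(U^2-H^2A^2)=\frac{FHI_\tau}{3m}+\frac{FI_\tau^2}{18m^2A^3}.
\]
But $\nu$ is independent of $r$ where $q=0$, while $A_r>0$. Hence $I_\tau=0$. Since $\sinh\alpha=zrb\to0$ as $z\to0$, the constant $I$ is zero. Its integrand is non-negative, so $\alpha=0$ everywhere at late times.

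Now $mA^3-cA=M$, as in (\ref{c1}). On each shell $mA^3$ stays bounded while $A\to\infty$, so $c=0$. Then $k=\xi=0$, and (\ref{b}) with $P>0$ gives $u=0$. Uniqueness of the flow extends this to earlier times.

\begin{result}\label{r7}
For nonlinear $f$ with a de Sitter future, a solution of Result~\ref{r4} or~\ref{r5} that is exactly flat Friedmann outside a comoving ball at all late times is flat Friedmann everywhere.
\end{result}

\section{Conclusion}\label{s6}

We have shown that the comoving tetrad used for LTB models in $f(T)$ theory admits only the flat Friedmann universe as a regular expanding dust solution. A radial boost restores the two free functions of the LTB family. The resulting solutions are exact, although they are obtained by a convergent iteration and not in closed form.

For models with a de Sitter future, they include a whole neighbourhood of the Friedmann universe, which is thus nonlinearly stable in this class, and future complete universes with arbitrarily large final inhomogeneity. On small scales they reproduce collapse with the coupling $G/f_T$. Unlike in GR, the energy function $\Gamma$ of a shell changes with time, and the inhomogeneity of these future complete universes cannot remain hidden from the exterior.

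The stability and uniqueness statements concern $O(3)$-symmetric tetrads with the stated decay. The condition at infinity enters through (\ref{delta}), which reflects the propagation along spacelike surfaces discussed in \cite{Ong}. We have not treated non-spherical perturbations, nor the extra rotation angle that is allowed when reflection symmetry is dropped \cite{Hoh,Col}. The strong coupling problem of the full theory is therefore not settled by our results. Finally, our solutions satisfy $U+\Gamma=e^\alpha+p+q>0$, so they contain no future trapped symmetry sphere. A description of black hole formation with the tetrad (\ref{tet}) has to leave the region $p>|q|$.

\end{document}
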